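\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large A finite formula for the tail decay rates of a generalized Jackson network with any number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyazawa determined the tail decay rates of the stationary queue lengths in a two node generalized Jackson network with Markovian arrivals and phase type services, and asked for them when there are three or more nodes. We answer this question for any number $d$ of nodes and any routing. The decay rates of the stationary probabilities, the convergence domain of their moment generating function and the marginal decay rates in all directions are obtained from the cumulants of the primitives by finitely many intersections and projections.

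The main step shows that a most likely path needs at most $N$ exponential changes of measure, where $N$ does not depend on the destination. One can take $N=2^d$ for a feedforward network. With feedback, no bound in terms of $d$ alone exists, already for six nodes. This disproves Puhalskii's conjecture that an optimal trajectory has at most $d$ linear pieces and passes through increasing faces.
\end{abstract}

\section{Introduction}

Let $L=(L_1,\dots,L_d)$ be the stationary queue length vector of a generalized Jackson network, and let $J$ be the vector of arrival and service phases. We study the logarithmic asymptotics of $\Prob(L=x,J=j)$ for large $x$, the convergence domain
\[
 \mathcal D=\text{the interior of }\{\theta\in\R^d;\ \mathbb E e^{\br{\theta,L}}<\infty\},
\]
and the decay rate in a nonzero direction $c\ge0$,
\[
 \tau(c)=-\lim_{t\to\infty}\frac1t\log\Prob(\br{c,L}>t).
\]

For $d=2$, Miyazawa \cite[Theorem 4.2]{M15} obtained $\mathcal D$ and $\tau(c)$ from his theory of 2d-QBD processes. In Section 5 of that paper he proposed a family of sets, indexed by the subsets of nodes, which should determine the decay rates for $d\ge3$. He left open how to derive the rates from them. The two dimensional theory has since been refined by Ozawa and Kobayashi \cite{OK} and Ozawa \cite{O22}, and extended to light tailed renewal primitives in \cite{M17}. For $d\ge3$, this line of work gives bounds (see \cite{M17}, and \cite{M19} for fluid networks).

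Another line of work uses sample path large deviations. For renewal primitives, Puhalskii \cite{P07,P25} proved that $L/n$ obeys a large deviation principle whose rate function is the quasipotential, an infimum over all trajectories. His recent paper \cite{P26} is the closest to ours. It identifies the Hamiltonian, argues that optimal trajectories are piecewise linear, and computes trajectories for two and three nodes. For general $d$, it conjectures that
\begin{itemize}
\item[1)] the momenta of nonempty nodes are conserved along an optimal trajectory;
\item[2)] an optimal trajectory has at most $d$ linear pieces, and its set of empty nodes never grows, except possibly at the terminal point.
\end{itemize}
Some bound like 2) is needed to turn the quasipotential into a finite formula. Such a bound cannot be taken for granted: optimal paths of a reflecting Brownian motion are simple in the quadrant \cite{ADH}, but may be spirals in the octant \cite{LH}.

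We prove that every network has such a bound, uniform in the destination, and solve the problem of \cite{M15} for all $d$ (Theorem~\ref{thr:main}). The optimal trajectories that we construct satisfy 1). On the other hand, both parts of 2) are false, and the bound must depend on the network and not only on $d$ (Theorem~\ref{thr:counter}). These two theorems are proved without a sample path large deviation principle. Combined with \cite{P25,P26}, our formula also covers renewal primitives which are not of phase type (Corollary~\ref{cor:renewal}).

Section 2 introduces the network and states the results. Section 3 bounds the number of changes of measure and derives the decay rates. Section 4 treats optimal trajectories and the counterexample, and Section 5 has concluding remarks. Technical facts and probability estimates are proved in the appendices. Basic notation is listed below; vector inequalities are entrywise.

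\begin{center}
\begin{tabular}{ll}
$|x|$, $\supp x$ & $\sum_i|x_i|$ and $\{i;\ x_i\ne0\}$,\\
$\one$, $e_i$, $s^+$ & the vector of ones, the $i$-th unit vector, and $\max(s,0)$,\\
$F_A$ & the closed face $\{x\in\R^d_+;\ \supp x\subset A\}$,\\
$C$ & a positive constant which depends only on the network\\
 & and may change from line to line.
\end{tabular}
\end{center}

\section{Generalized Jackson network and its tail asymptotics}

\subsection{Modeling assumptions}

There are $d$ single server nodes, and those in a set $\mathcal E$ have exogenous arrivals. Arrivals, services and routing are mutually independent and satisfy the following conditions.
\begin{itemize}
\item[(2a)] After service at $i$, a customer moves to $j$ with probability $p_{ij}$ and exits with probability $p_{i0}=1-\sum_{j\ge1}p_{ij}$. The matrix $P=(p_{ij})_{i,j\ge1}$ has spectral radius less than one, and every node can be reached from $\mathcal E$.
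\item[(2b)] Node $i\in\mathcal E$ has a Markovian arrival process $(T_i,U_i)$, where $U_i\ne0$ generates the arrivals and $T_i+U_i$ is irreducible.
\item[(2c)] Service times at $i$ are i.i.d.\ of phase type $(\beta_i,S_i)$, and $S_i+D_i$ is irreducible, where $D_i=(-S_i\one)\beta_i$.
\item[(2d)] With $\lambda$ the vector of exogenous arrival rates and $\mu$ that of service rates, $\alpha=(I-P^{\mathsf T})^{-1}\lambda$ satisfies $\alpha_i<\mu_i$ for all $i$.
\end{itemize}
We draw the next service phase at each service completion, and freeze it while the node is empty. Thus the state space $\mathcal S$ of $Z(t)=(L(t),J(t))$ consists of the pairs $(x,j)$ in which the service phase of each empty node $i$ lies in the support of $\beta_i$. This Markov chain is irreducible (see Appendix C), and (2d) is the usual condition for its positive recurrence. Denote its stationary distribution by $\pi$.

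\subsection{Cumulant generating functions}

Let $a_i(s)$ and $\phi_i(s)$ be the Perron--Frobenius eigenvalues of $T_i+e^sU_i$ and $S_i+e^sD_i$, with $a_i\equiv0$ for $i\notin\mathcal E$. They have the following properties.
\begin{itemize}
\item[(2e)] The functions $a_i$ for $i\in\mathcal E$, and all $\phi_i$, are smooth and convex, vanish at $0$, have positive derivatives, and grow superlinearly as $s\to+\infty$. Moreover, $a_i'(0)=\lambda_i$, $\phi_i'(0)=\mu_i$ and $\phi_i''>0$.
\end{itemize}
Indeed, a cycle through a positive entry of $U_i$ or $D_i$ gives exponential growth. If $g_i$ is the moment generating function of a service time, then $g_i(-\phi_i(s))=e^{-s}$ \cite[Lemma 4.1]{M15}, so $\phi_i''>0$ follows from $(\log g_i)''>0$. The other properties are standard.

For $\theta\in\R^d$, let
\[
 q_i(\theta)=\log\Big(p_{i0}+\sum_{j\ge1}p_{ij}e^{\theta_j}\Big)-\theta_i,\qquad
 \psi_i(\theta)=\phi_i(q_i(\theta)),\qquad
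 \gamma(\theta)=\sum_i\big(a_i(\theta_i)+\psi_i(\theta)\big).
\]
In \cite{M15}, $a_i,\psi_i,\gamma$ are denoted by $\gamma^{(ia)},\gamma^{(id)},\gamma^{(+)}$. The function $\psi_i$ is convex, has the sign of $q_i$, decreases strictly in $\theta_i$, and is nondecreasing in the other coordinates. For a set $A$ of nodes, define
\[
 \Gamma=\{\theta;\ \gamma(\theta)\le0\},\qquad
 \Gamma_A=\{\theta\in\Gamma;\ \psi_i(\theta)\ge0\text{ for all }i\notin A\}.
\]
The $\Gamma_A$ are versions of the sets proposed in \cite[Section 5]{M15}, and our results are stated in terms of them. In the proofs we use the convex functions
\[
 \gamma_\rho(\theta)=\sum_i\big(a_i(\theta_i)+\rho_i\psi_i(\theta)\big),\qquad
 H_A(\theta)=\sum_ia_i(\theta_i)+\sum_{i\in A}\psi_i(\theta)+\sum_{i\notin A}\psi_i(\theta)^+,
\]
where $\rho\in[0,1]^d$, and the convex sets $\Omega_A=\{H_A\le0\}$. The function $H_A$ is the Hamiltonian of \cite{P26}; see \cite{AD,I} for the local rate functions in the exponential case. Note that $H_A\ge\gamma_\rho$ if $\rho_i=1$ on $A$, and that $0\in\Gamma_A\subset\Omega_A\subset\Omega_B\subset\Gamma$ for $A\subset B$.

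The exponential change of measure with parameter $\theta$ produces the rates and routing probabilities
\[
 \lambda_i(\theta)=a_i'(\theta_i),\qquad \mu_i(\theta)=\phi_i'(q_i(\theta)),\qquad
 p_{ij}(\theta)=p_{ij}e^{\theta_j-\theta_i-q_i(\theta)}.
\]
With $R(\theta)=I-P(\theta)^{\mathsf T}$, differentiation gives
\begin{equation}\label{eq:grad}
 \nabla\gamma(\theta)=\lambda(\theta)-R(\theta)\mu(\theta),\qquad
 \nabla\gamma_\rho(\theta)=\nabla\gamma(\theta)+R(\theta)u,\quad u_i=(1-\rho_i)\mu_i(\theta).
\end{equation}

Finally, for $A\ne\emptyset$, let $h^A_i$ be the probability that a customer now at $i$ ever visits $A$, so $h_i^A=1$ on $A$. Put
\[
 \zeta^A_i(s)=\log\big(1+(e^s-1)h_i^A\big),\qquad s\ge0 .
\]
Then $0\le\zeta^A(s)\le s\one$ and $\zeta^A_i(s)=s$ on $A$. For $s>0$, $\psi_i(\zeta^A(s))$ has the sign of $(Ph^A-h^A)_i$. Hence it is zero off $A$, nonpositive on $A$, and negative for some $i\in A$. The following lemma is proved in Appendix A.

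\begin{lemma}\label{lem:basic}
(a) $\Gamma$ is compact, and the Hessian of $\gamma$ is positive definite.

(b) There are $b,r>0$ such that $H_A<0$ on the cube $\zeta^A(b)+[-r,r]^d$ for all $A\ne\emptyset$.

(c) For each $\eta\in\Omega_A$, there is $\eta'\in\Gamma_A$ such that $\eta'\le\eta$, with equality on $A$.

(d) Let $\theta\in\Gamma$, $\xi\in\R^d$ and $\eps\ge0$. If $(R(\theta)\xi)_i\le\eps$ whenever $\xi_i>0$, then $\xi\le C\eps\one$.
\end{lemma}

\subsection{Tail asymptotics of the stationary distribution}

A \emph{word} $w=(A_1,\dots,A_n)$ is a finite sequence of nonempty sets of nodes. We write $|w|=n$, and $wA$ for $w$ followed by $A$. Starting from $K_w=\R^d$ for the empty word, define
\begin{equation}\label{eq:K}
 K_{wA}=\{\theta\in\R^d;\ \exists\,\eta\in K_w\cap\Gamma_A,\ \theta_i\le\eta_i\text{ for all }i\in A\},
\end{equation}
and let
\begin{equation}\label{eq:Vn}
 V_n(x)=\min_{|w|=n}\ \sup_{\theta\in K_w}\br{\theta,x},\qquad x\in\R^d_+ .
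\end{equation}

\begin{theorem}\label{thr:main}
For every network satisfying (2a)--(2d), there is a finite $N$ such that $V_n=V_N$ for all $n\ge N$, and the following hold.
\begin{itemize}
\item[(a)] $\log\pi(x,j)=-V_N(x)+o(|x|)$ as $|x|\to\infty$, uniformly over $(x,j)\in\mathcal S$.
\item[(b)] $\mathcal D$ is the interior of $\bigcap_{|w|=N}K_w$.
\item[(c)] For each nonzero $c\ge0$, the limit $\tau(c)$ exists, and
\[
 \tau(c)=\min_{|w|=N}\ \sup\{s\ge0;\ sc\in K_w\}.
\]
\end{itemize}
If the routing graph has no directed cycle, then one can take $N=2^d$.
\end{theorem}

\begin{remark}
For $d=2$, Theorem 4.2 of \cite{M15} says that the three words $(\{1,2\})$, $(\{2\},\{1\})$ and $(\{1\},\{2\})$ suffice in (b). In general, each word gives a finite dimensional convex program (see Lemma~\ref{lem:dual}). By that lemma, $V_{n+1}$ is obtained from $V_n$ by an operation independent of $n$. So the first $n$ with $V_{n+1}\equiv V_n$ can be taken as $N$.
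\end{remark}

\begin{corollary}\label{cor:alg}
The set $\{(e^{\theta_1},\dots,e^{\theta_d});\ \theta\in\mathcal D\}$ is semialgebraic. If all entries of $P,T_i,U_i,\beta_i,S_i$ are algebraic numbers and $c\in\mathbb Z^d_+\setminus\{0\}$, then $e^{\tau(c)}$ is algebraic.
\end{corollary}

\begin{corollary}\label{cor:total}
The decay rate of the total population is
\[
 \tau(\one)=\sup\{s\ge0;\ \gamma(\zeta^A(s))\le0\text{ for all }A\ne\emptyset\}.
\]
\end{corollary}

Corollary~\ref{cor:alg} may be contrasted with Gamarnik's undecidability result \cite{G} for the large deviation rates of general reflecting random walks. For tandem queues, the total population was studied in \cite{B}. Our second theorem shows that $N$ cannot be bounded in terms of $d$.

\begin{theorem}\label{thr:counter}
Let $n\ge1$ be arbitrary.

(a) There is a stable six node network, with exponential servers and a Poisson or interrupted Poisson arrival process at each node, for which $\bigcap_{|w|=n}K_w$ is strictly larger than the closure of $\mathcal D$, and $V_N(y)<V_n(y)$ for some $y$.

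(b) There are a stable seven node network with exponential servers and a positive vector $c$ such that $\tau(c)<\min_{|w|=n}\sup\{s\ge0;\ sc\in K_w\}$.
\end{theorem}

\section{Chains and their momenta}

In Sections 3.1--3.3 we use only (2a), (2d) and (2e).

\subsection{A dual representation}

Let $\ell_A(v)=\max_{\theta\in\Omega_A}\br{\theta,v}$. This function is nonnegative and subadditive in $v$, and nondecreasing in $A$. A \emph{chain} of length $n$ to $y$ consists of a word $(A_1,\dots,A_n)$ and points $x^0=0,x^1,\dots,x^n=y$ with $x^m\in F_{A_m}$. Its cost is
\[
 \sum_{m=1}^n\ell_{A_m}(x^m-x^{m-1}).
\]
Only the end point of the $m$-th step has to lie in $F_{A_m}$. A step will correspond to one change of measure, during which the queue length process may cross several faces. By Lemma~\ref{lem:basic}(b),
\begin{equation}\label{eq:coercive}
 \ell_A(y-x)\ge b(|y|-|x|)+r|y-x|,\qquad x\in\R_+^d,\ y\in F_A .
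\end{equation}

\begin{lemma}\label{lem:dual}
One can replace $\Gamma_A$ by $\Omega_A$ in \eqref{eq:K}. Each $K_w$ is closed and convex, contains $0$, and is a lower set, that is, $\theta'\le\theta\in K_w$ implies $\theta'\in K_w$. For $n\ge1$, $V_n(y)$ is the least cost of a chain of length $n$ to $y$.
\end{lemma}

\begin{proof}
By definition $K_w$ is a lower set, so Lemma~\ref{lem:basic}(c) justifies the replacement. Inductively, $K_{wA}$ is the sum of the compact convex set $K_w\cap\Omega_A\ni0$ and a closed convex cone. Let $\sigma_w$ be the support function of $K_w$. Then $\sigma_{wA}=\infty$ outside $F_A$, while for $y\in F_A$,
\[
 \sigma_{wA}(y)=\max_{\eta\in K_w\cap\Omega_A}\br{\eta,y}=\inf_x\{\sigma_w(x)+\ell_A(y-x)\}.
\]
This is the formula for the support function of an intersection \cite[Corollary 16.4.1]{R}. No closure is needed because the infimum is a finite convex function of $y\in\R^d$. For the empty word, $\sigma_w$ is zero at $0$ and infinite elsewhere. Iteration shows that $V_n(y)$ is the infimum of the costs, and this is attained by \eqref{eq:coercive}.
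\end{proof}

Since a point may be repeated in a chain, $V_n$ is nonincreasing in $n$. Its limit $V$ is positively homogeneous and satisfies
\begin{equation}\label{eq:sub}
 V(y)\ge b|y|,\qquad V(y)\le V(x)+\ell_A(y-x),\qquad x\in\R^d_+,\ y\in F_A .
\end{equation}
Taking $A=\{1,\dots,d\}$ shows that $V$ is Lipschitz continuous.

\subsection{Optimality conditions}

We first describe a single step.

\begin{lemma}\label{lem:step}
There is $\rho_*>0$ with the following property. Let $x,y\in\R^d_+$ with $y\ne0$ and $y\ne x$, and let $A=\supp y$. Then there are $\theta\in\Gamma$, $t>0$ and $\rho\in[\rho_*,1]^d$ such that
\begin{gather}
 y-x=t\nabla\gamma_\rho(\theta),\qquad\gamma(\theta)=\gamma_\rho(\theta)=0,\qquad \ell_A(y-x)=\br{\theta,y-x},\label{eq:step1}\\
 y_i=0\ \Rightarrow\ \psi_i(\theta)\ge0,\qquad\quad \rho_i<1\ \Rightarrow\ y_i=0\text{ and }\psi_i(\theta)=0.\label{eq:step2}
\end{gather}
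Moreover, for $B=\{i;\ \rho_i=1\}\supset A$, we have $\ell_B(y-x)=\ell_A(y-x)$, and $\ell_B$ is differentiable at $y-x$ with gradient $\theta$.
\end{lemma}

\begin{proof}
Let $\theta$ maximize $\br{\cdot,y-x}$ on $\Omega_A$. Slater's condition holds by Lemma~\ref{lem:basic}(b), and $y-x\ne0$. Hence $H_A(\theta)=0$ and $y-x\in t\,\partial H_A(\theta)$ for some $t>0$. That is, $y-x=t\nabla\gamma_\rho(\theta)$ for some $\rho\in[0,1]^d$ with $\rho_i=1$ on $A$ and $\rho_i\psi_i(\theta)=\psi_i(\theta)^+$ off $A$. For $i\notin A$, we have $y_i-x_i\le0$, so
\[
 \rho_i\mu_i(\theta)\ge\lambda_i(\theta)+\sum_j\rho_j\mu_j(\theta)p_{ji}(\theta).
\]
On the compact set $\Gamma$, all these rates and probabilities are bounded, and the nonzero ones are bounded away from zero. Induction along a shortest route from $\mathcal E$ to $i$ gives $\rho_i\ge\rho_*$ for a constant $\rho_*>0$. Now $\rho_i\psi_i(\theta)=\psi_i(\theta)^+$ yields \eqref{eq:step2}, and \eqref{eq:step1} follows.

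Since $\gamma_\rho-\rho_*\gamma$ is convex, $\gamma_\rho$ is strictly convex. Thus $\theta$ is the unique maximizer of $\br{\cdot,y-x}$ on $\{\gamma_\rho\le0\}\supset\Omega_B\supset\Omega_A$, and hence on $\Omega_B$. This proves the last claim.
\end{proof}

If $V_n(y)<V_{n-1}(y)$, we call a chain attaining $V_n(y)$ \emph{reduced}. No shorter chain to $y$ is then as cheap. In particular, $x^m\ne0$ and $x^m\ne x^{m-1}$ for $m\ge1$, and we may take $A_m=\supp x^m$. Let $\theta^m,t_m,\rho^m,B_m$ be given by Lemma~\ref{lem:step} for the $m$-th step. Following \cite{P26}, we call $\theta^m$ a momentum. Define the unused service rates and the velocity by
\[
 u_i^m=(1-\rho^m_i)\mu_i(\theta^m),\qquad v^m=(x^m-x^{m-1})/t_m=\nabla\gamma_{\rho^m}(\theta^m).
\]
By \eqref{eq:grad} and the compactness of $\Gamma$, for all $k$ and $l$,
\begin{equation}\label{eq:vdiff}
 |v^l-v^k-R(\theta^k)(u^l-u^k)|\le C|\theta^l-\theta^k| .
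\end{equation}
On $\Gamma$, the Hessian of $\gamma_{\rho^m}$ is bounded below by a fixed positive multiple of $I$. Expand $\gamma_{\rho^m}$ around $\theta^m$ and use $\gamma_{\rho^m}(\theta^m)=\gamma(\theta^l)=0$. This gives
\begin{equation}\label{eq:strong}
 C^{-1}|\theta^l-\theta^m|^2\le-\sum_i\Big[(1-\rho_i^m)\psi_i(\theta^l)+v_i^m(\theta_i^l-\theta_i^m)\Big].
\end{equation}

\begin{lemma}\label{lem:jump}
A reduced chain has the following properties for $1\le m<n$.

(a) If $x_i^m>0$, then $\theta_i^{m+1}=\theta_i^m$. If $\theta_i^{m+1}>\theta_i^m$, then $\psi_i(\theta^m)=0$. If $\theta_i^{m+1}<\theta_i^m$, then $\psi_i(\theta^m)\ge0$.

(b) $u^m\le u^{m+1}+C|\theta^{m+1}-\theta^m|\one$.

(c) $\theta_i^{m+1}>\theta_i^m$ for at least one $i$.
\end{lemma}

\begin{proof}
(a) Replacing every $A_k$ by $B_k$ does not change the cost. If $\rho_i^m=1$, we may then move $x^m$ to $x^m+se_i$ for $s>0$. The cost changes by $s(\theta_i^m-\theta_i^{m+1})+o(s)$, so $\theta^{m+1}_i\le\theta^m_i$. If $x_i^m>0$, small negative $s$ is also allowed, and equality holds. All three claims now follow from \eqref{eq:step2}.

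(b) If $u_i^m>u_i^{m+1}$, then $\rho^m_i<1$, so $x_i^m=0$ and $v_i^m\le0\le v_i^{m+1}$. Apply \eqref{eq:vdiff} and Lemma~\ref{lem:basic}(d) to $\xi=u^m-u^{m+1}$.

(c) Suppose that $\theta^{m+1}\le\theta^m$. Consider \eqref{eq:strong} with $(m+1,m)$ in place of $(m,l)$. If $x_i^m=0$, then $\psi_i(\theta^m)\ge0$ and $v_i^{m+1}\ge0$. If $x_i^m>0$, then $\theta_i^m=\theta_i^{m+1}$, and monotonicity of $\psi_i$ gives
\[
 (1-\rho_i^{m+1})\psi_i(\theta^m)\ge(1-\rho_i^{m+1})\psi_i(\theta^{m+1})=0 .
\]
Thus every bracket in \eqref{eq:strong} is nonnegative, and $\theta^{m+1}=\theta^m$. By (b), $u^m\le u^{m+1}$, whence $A_{m+1}\subset B_m$. Therefore
\[
 \ell_{A_{m+1}}(x^{m+1}-x^{m-1})\le\ell_{B_m}(x^m-x^{m-1})+\ell_{A_{m+1}}(x^{m+1}-x^m).
\]
So $x^m$ can be deleted at no extra cost, which is a contradiction.
\end{proof}

For an interval $W\subset\{1,\dots,n\}$, let
\[
 \var(W)=\sum_{m:\ m,m+1\in W}|\theta^{m+1}-\theta^m|,\qquad \diam(W)=\max_{k,l\in W}|\theta^k-\theta^l| .
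\]
The next lemma limits the oscillation of the momenta on every scale.

\begin{lemma}\label{lem:var}
For every reduced chain and every interval $W$, $\var(W)\le C\diam(W)$.
\end{lemma}

\begin{proof}
Put $z_i^m=e^{\theta_i^m}$ and $\hat z_i^m=p_{i0}+\sum_jp_{ij}z_j^m$. Since $\psi_i(\theta^m)$ has the sign of $\hat z_i^m-z_i^m$, Lemma~\ref{lem:jump}(a) shows that $z_i^m$ lies in the closed interval with end points $z_i^{m+1}$ and $\hat z_i^m$. For $m,m+1\in W$, this remains true if $\hat z_i^m$ is replaced by its nearest point $\tilde z_i^m$ in $[\min_{l\in W}z_i^l,\max_{l\in W}z_i^l]$. Let $\delta_i$ be the length of the latter interval. Then
\begin{align*}
 |z_i^{m+1}-z_i^m|&=|z_i^{m+1}-\tilde z_i^m|-|z_i^m-\tilde z_i^m|\\
 &\le|z_i^{m+1}-\tilde z_i^{m+1}|-|z_i^m-\tilde z_i^m|+\sum_jp_{ij}|z_j^{m+1}-z_j^m| .
\end{align*}
Summing over $m$, the total variations $\xi_i$ of $z_i$ on $W$ satisfy $\xi\le\delta+P\xi$. Hence $\xi\le(I-P)^{-1}\delta$. The lemma follows because $\theta\mapsto z$ is bi-Lipschitz on $\Gamma$.
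\end{proof}

\subsection{The length of a reduced chain}

\begin{theorem}\label{thr:finite}
There is a finite $N$ such that every reduced chain has length at most $N$. Hence $V=V_n$ for all $n\ge N$. If the routing graph has no directed cycle, $N=2^d$ suffices.
\end{theorem}

\begin{proof}
Fix a reduced chain and an interval $W$. Call node $i$ \emph{busy} on $W$ if $x_i^m>0$ for all $m\in W$, \emph{idle} on $W$ if $u_i^m>0$ for all $m\in W$, and \emph{mixed} otherwise. A node which is mixed on a subinterval is mixed on $W$. We claim that there is an integer $M$, depending only on the network, such that
\begin{quote}
whenever $W$ is cut into $3M$ nonempty intervals, one of them has strictly fewer mixed nodes than $W$.
\end{quote}
If $n\ge(3M)^{d+1}$, this could be applied $d+1$ times in succession, which is impossible with $d$ nodes. So the claim proves the first assertion.

Suppose that all $3M$ intervals have the same mixed nodes as $W$. Choose three consecutive ones, $W_1,W_2,W_3$, whose union $W'$ satisfies
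\[
 \eps\equiv\var(W')\le\var(W)/M .
\]
Let $m=\min W_2$ and $m'=\min W_3$. By Lemma~\ref{lem:jump}(b),
\begin{equation}\label{eq:umono}
 u^k\le u^l+C\eps\one\qquad\text{for }k\le l\text{ in }W'.
\end{equation}
Let $i$ be mixed. Since $u_i$ vanishes somewhere on $W_3$, we have $u_i^l\le C\eps$ for all $l\le m'$ in $W'$. Hence, by \eqref{eq:vdiff} and \eqref{eq:umono}, for $k\le l\le m'$ in $W'$,
\[
 v_i^l-v_i^k\le u_i^l-u_i^k-\sum_jp_{ji}(\theta^k)(u_j^l-u_j^k)+C\eps\le C\eps .
\]
Furthermore, $x_i^k=0$ for some $k\in W_1$, and $x_i^l=0$ for some $l\in W_2$. For these indices, $v_i^k\le0\le v_i^{l+1}$ and $k<m<l+1\le m'$. We conclude that
\begin{equation}\label{eq:critical}
 |v_i^m|\le C\eps,\qquad 1-\rho_i^m\le C\eps\qquad\text{for every mixed }i.
\end{equation}

Now use \eqref{eq:strong} for this $m$ and an arbitrary $l$ in the whole interval $W$. If $i$ is busy on $W$, its bracket vanishes because $\rho_i^m=1$ and $\theta_i^l=\theta_i^m$. If $i$ is idle on $W$, its bracket vanishes because $\psi_i(\theta^l)=0$ and $x_i^{m-1}=x_i^m=0$. If $i$ is mixed, then
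\[
 (1-\rho_i^m)\psi_i(\theta^l)=(1-\rho_i^m)\big(\psi_i(\theta^l)-\psi_i(\theta^m)\big),
\]
so by \eqref{eq:critical} its bracket is at most $C\eps|\theta^l-\theta^m|$ in absolute value. Thus $|\theta^l-\theta^m|\le C\eps$ for all $l\in W$. By Lemma~\ref{lem:var},
\[
 \var(W)\le C\diam(W)\le C_0\var(W)/M ,
\]
where $C_0$ depends only on the network. Since $\var(W)>0$ by Lemma~\ref{lem:jump}(c), this is false for $M>C_0$. The claim is proved.

If there is no directed cycle, number the nodes so that $p_{ij}>0$ implies $i<j$ for $i,j\ge1$. Label each $m<n$ by the largest $i$ with $\theta_i^{m+1}>\theta_i^m$, which exists by Lemma~\ref{lem:jump}(c). For this $i$, we have $\psi_i(\theta^m)=0$, and $\psi_i(\theta^{m+1})<0$ because no downstream coordinate increases. Suppose that $m'>m$ has the same label. Then $\psi_i(\theta^{m'})=0$, so $\psi_i(\theta^k)<0\le\psi_i(\theta^{k+1})$ for some $k$ with $m<k<m'$. By Lemma~\ref{lem:jump}(a), $\theta_i^{k+1}=\theta_i^k$. Hence a downstream coordinate increases at $k$, and the label of $k$ exceeds $i$.

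Thus any two equal labels are separated by a larger one. The largest label then occurs only once, and induction on the number of labels gives $n-1\le2^d-1$.
\end{proof}

\subsection{Proofs of Theorem \ref{thr:main} and its corollaries}

The following two estimates are proved in Appendices B and C.

\begin{lemma}\label{lem:upper}
For each $\kappa\in(0,1)$, $\sup_{(x,j)\in\mathcal S}\pi(x,j)e^{\kappa V(x)}<\infty$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$\log\pi(x,j)\ge-V(x)-o(|x|)$ as $|x|\to\infty$, uniformly on $\mathcal S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thr:main}]
These lemmas and Theorem~\ref{thr:finite} give (a) and the statements on $N$. By (a) and \eqref{eq:sub}, $L/n$ obeys the large deviation principle on $\R_+^d$ with the continuous and homogeneous rate function $V$. We deduce (b) and (c) from this principle alone.

If $\br{\theta,x}<V(x)$ on the simplex $\{x\ge0;\ |x|=1\}$, then $\mathbb Ee^{\br{\theta,L}}<\infty$. To see this, cover the simplex by finitely many small closed sets and sum over the values of $|L|$. If $\br{\theta,x}>V(x)$ for some $x$, the lower bound for a small neighborhood of $x$ gives $\mathbb Ee^{\br{\theta,L}}=\infty$. So $\mathcal D$ is the interior of
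\[
 \{\theta;\ \br{\theta,x}\le V(x)\text{ for all }x\ge0\}=\bigcap_{|w|=N}K_w ,
\]
where the equality holds because each $K_w$ is a closed convex lower set. This proves (b). Finally, $V$ has the same infimum over $\{\br{c,x}>1\}$ and $\{\br{c,x}\ge1\}$. Hence $\tau(c)$ exists, and
\[
 \tau(c)=\inf_{x\ge0,\ \br{c,x}=1}V(x)=\sup\{s\ge0;\ s\br{c,x}\le V(x)\text{ for all }x\ge0\},
\]
which is (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
In the variables $z_i=e^{\theta_i}$, each $a_i(\theta_i)$ and $\psi_i(\theta)$ is the largest real eigenvalue of a matrix whose entries are rational functions of $z$. So each $\Gamma_A$ is semialgebraic in $z$. By the Tarski--Seidenberg theorem, so are the $K_w$, their finite intersection and its interior. If the data are algebraic, these sets are defined over the real algebraic numbers. Then $e^{\tau(c)}$ is the finite supremum of the set of $s>0$ for which $(s^{c_1},\dots,s^{c_d})$ lies in such a set, and hence it is algebraic.
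\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:total}]
Suppose that $\gamma(\zeta^A(s))\le0$ for all $A$. Then $\zeta^A(s)\in\Gamma_A$. Taking $\eta=\zeta^A(s)$ in \eqref{eq:K} shows inductively that $s\one\in K_w$ for all $w$, so $s\le\tau(\one)$.

Suppose instead that $\gamma(\theta)>0$ for some $\theta=\zeta^A(s)$. All $\psi_i(\theta)$ are nonpositive, so \eqref{eq:gen} in Appendix B gives $\Pi f_\theta\ge(1+\gamma(\theta)/\Lambda)f_\theta$. Since $\pi\Pi=\pi$, the positive function $f_\theta$ is not $\pi$-integrable. As $\theta\le s\one$, we get $\mathbb Ee^{s|L|}=\infty$, so $s\ge\tau(\one)$.
\end{proof}

\section{Optimal trajectories and a counterexample}

\subsection{The quasipotential}

Let $H_A^*$ be the convex conjugate of $H_A$. The action of an absolutely continuous trajectory $X:[0,t]\to\R_+^d$ is
\[
 \int_0^tH^*_{\supp X(s)}(\dot X(s))\,ds .
\]
The quasipotential at $y$ is the infimum of the actions of the trajectories from $0$ to $y$.

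\begin{theorem}\label{thr:quasi}
Under (2a), (2d) and (2e), the quasipotential equals $V_N$, and it is attained by a trajectory with at most $(d+1)N$ linear pieces.
\end{theorem}

\begin{proof}
For almost every $s$, $\dot X_i(s)=0$ whenever $X_i(s)=0$. Since $V$ is Lipschitz, \eqref{eq:sub} gives $\frac d{ds}V(X(s))\le\ell_A(\dot X(s))\le H_A^*(\dot X(s))$ almost everywhere, with $A=\supp X(s)$. So the action is at least $V(y)$.

Conversely, take a step from $x$ to $y$, with $\theta,t,\rho$ from Lemma~\ref{lem:step} and $u$ from \eqref{eq:grad}. Let $X$ be the content of the fluid network with data $\lambda(\theta),\mu(\theta),P(\theta)$, started at $x$ (see \cite{CM}). That is, $X\ge0$ and $\dot X(s)=\nabla\gamma_{\rho(s)}(\theta)$, where $\rho(s)\in[0,1]^d$ and $\rho_i(s)=1$ if $X_i(s)>0$. Put $Y_i(s)=\mu_i(\theta)\int_0^s(1-\rho_i(s'))\,ds'$.

Lemma~\ref{lem:reflect} in Appendix C, with zero error, gives $Y(t)=tu$ and $X(t)=y$. In particular, $Y_i\equiv0$ if $\psi_i(\theta)\ne0$, so $\gamma_{\rho(s)}(\theta)=0$ almost everywhere. Since $H_{\supp X(s)}\ge\gamma_{\rho(s)}$,
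\[
 H^*_{\supp X(s)}(\dot X(s))\le\gamma_{\rho(s)}^*(\dot X(s))=\br{\theta,\dot X(s)} .
\]
The action of $X$ is therefore at most $\br{\theta,y-x}$, the cost of the step.

To count the pieces, fix $s>0$. Since $R(\theta)$ is a nonsingular M-matrix, the linear complementarity problem \eqref{eq:lcp} with $s$ in place of $t$ has a solution. Lemma~\ref{lem:reflect} on $[0,s]$ then gives $X_i(s)Y_i(s)=0$ for all $i$. Hence $Y$ is affine on each interval where its support is constant. This support is nondecreasing, so $X$ has at most $d+1$ pieces. Joining these trajectories along a reduced chain attaining $V(y)$ completes the proof.
\end{proof}

Along the trajectory just constructed, the momentum is constant during each step. By Lemma~\ref{lem:jump}(a), its components at nonempty nodes are unchanged between steps. This is the conservation law 1) of Section 1.

We next drop the phase type assumption. Assume (2a), (2d), and the following conditions from \cite{P25,P26}.
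\begin{itemize}
\item[(4a)] Every node has renewal arrivals with unbounded and spread out interarrival times, and i.i.d.\ service times. All these distribution functions vanish at $0$ and have a positive right derivative there. Their moment generating functions are finite near $0$ and take every value in $(0,\infty)$.
\end{itemize}
Define $\phi_i$ by $g_i(-\phi_i(s))=e^{-s}$, and define $a_i$ in the same way from the interarrival time. Theorem 2.1 of \cite{P25}, with the Hamiltonian given by Theorem 2.1 of \cite{P26}, states that $L/n$ obeys the large deviation principle with the quasipotential as its rate function. Condition (2e) holds, because the distributions are nondegenerate and have mass arbitrarily near $0$. So Theorem~\ref{thr:quasi} and the argument in Section 3.4 give the following result.

\begin{corollary}\label{cor:renewal}
Under (2a), (2d) and (4a), there is a finite $N$ such that $L/n$ obeys the large deviation principle with rate function $V_N$, and (b) and (c) of Theorem~\ref{thr:main} hold.
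\end{corollary}

\begin{remark}
If a trajectory has constant support $A$ in the interior of a time interval, its action there is at least $\ell_A$ of its increment. Hence a trajectory to $y$ with at most $n$ linear pieces has action at least $V_n(y)$. Similarly, one whose support is nondecreasing before the terminal time has action at least $V_d(y)$. An interrupted Poisson process is a renewal process with hyperexponential interarrival times, so the networks of Theorem~\ref{thr:counter}(a) satisfy (4a). Taking $n\ge6$ disproves both parts of conjecture 2), under the hypotheses of \cite{P26}.
\end{remark}

\subsection{Proof of Theorem \ref{thr:counter}}

\paragraph{The network.}
The six servers are exponential with $\mu=(14,14,2,2,32,32)$. The nonzero entries of $P$ are
\[
 p_{12}=p_{21}=\tfrac12,\qquad (p_{51},p_{53},p_{54})=(p_{62},p_{64},p_{63})=\tfrac1{16}(12,3,1).
\]
Let $0<\eps<1$. Nodes 1--4 have Poisson arrivals with rate $\eps$. Each of nodes 5 and 6 has a source which emits Poisson arrivals at rate 16 while it is on, turns off at rate $\eps$, and turns on at rate $\eps^2$. The network is stable for small $\eps$. It is symmetric under the exchange $1\leftrightarrow2$, $3\leftrightarrow4$, $5\leftrightarrow6$, which we denote by a bar. A Perron--Frobenius eigenvalue lies between the largest diagonal entry and the largest row sum, so
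\begin{equation}\label{eq:ipp}
 \max\{16(e^s-1)-\eps,\,-\eps^2\}\le a_5(s)=a_6(s)\le16(e^s-1)^+ .
\end{equation}
The idea is that alternating the two sources drives the ratio $x_1/x_3$ towards $3$ at almost no cost, whereas a bounded number of steps cannot do so.

\paragraph{A cheap long chain.}
For $s\in[0,3]$, consider the step from $x=(0,s,0,1,0,0)$ to $x'=(\frac{3+s}2,0,1,0,0,0)$. With $f=(14,7+s,2,2,16,0)$, we have
\[
 x'-x=16e_5-(I-P^{\mathsf T})f .
\]
The vector $\rho_i=f_i/\mu_i$ lies in $[0,1]^6$, and $\rho_1=\rho_3=1$. Furthermore, $\psi_i(\theta)\ge\mu_i(P\theta-\theta)_i$ by convexity, $a_5(\theta_5)\ge16\theta_5-\eps$, and $a_i\ge-\eps$ for all $i$. Hence, for $\theta\in\Omega_{\{1,3\}}$,
\begin{equation}\label{eq:cheap}
 0\ge\gamma_\rho(\theta)\ge\br{\theta,x'-x}-6\eps .
\end{equation}
So the step costs at most $6\eps$. The same holds for the step from $0$ to $(\frac32,0,1,0,0,0)$, using $f=(14,7,2,1,16,0)$. Alternating these steps with their mirror images gives
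\begin{equation}\label{eq:ym}
 V(y^m)\le6m\eps,\qquad y^m=\big(3(1-2^{-m}),0,1,0,0,0\big),\quad m\ge1.
\end{equation}

\paragraph{Short chains.}
Let $\widehat K_w$ be the set of $\eta\in\R^6$ for which there is $\delta>0$ such that $\delta\eta\in K_w$ for all sufficiently small $\eps$. By Lemma~\ref{lem:dual}, $\widehat K_w$ is a convex cone and a lower set. Membership of $\widehat K_{wA}$ depends only on the coordinates in $A$. By \eqref{eq:ipp}, $H_A$ converges pointwise as $\eps\downarrow0$. The limit has, at the origin, the directional derivative
\[
 \dot H_A(\eta)=16\eta_5^++16\eta_6^++\sum_{i\in A}\mu_i(P\eta-\eta)_i+\sum_{i\notin A}\mu_i(P\eta-\eta)_i^+ .
\]
Consequently,
\begin{equation}\label{eq:rule}
 \eta\in\widehat K_w\ \text{ and }\ \dot H_A(\eta)<0\quad\Longrightarrow\quad\eta\in\widehat K_{wA}.
\end{equation}
If $5\in A$, then $\dot H_A(e_5)=-16$. If $5\notin A$, then $e_5$ agrees with $0$ on $A$. So $e_5\in\widehat K_w$ for all $w$.

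For $k\ge1$, put $\kappa_k=3-4^{-k}$ and
\[
 \eta^k=\Big(1,\ \frac12,\ -\kappa_{k+1},\ -\frac{\kappa_k}2,\
 \frac{12-3\kappa_{k+1}-\kappa_k/2}{16},\ \frac{6-\kappa_{k+1}-3\kappa_k/2}{16}\Big).
\]
Then $\eta^{k+1}\le\eta^k$, $0<\eta_5^k<\frac12$, $-\frac12<\eta_6^k<0$, and
$P\eta^k-\eta^k=(-\frac34,0,\kappa_{k+1},\frac12\kappa_k,0,0)$.
We show by induction that $\eta^k,\bar\eta^k\in\widehat K_w$ whenever $|w|=k-1$. This is trivial for $k=1$. Assume it for $w$. By symmetry, it suffices to check that $\eta^{k+1}\in\widehat K_{wA}$ for each $A$.
\begin{itemize}
\item If $1\in A$, then $\dot H_A(\eta^k)=\frac32-\kappa_{k+1}+\frac12\kappa_k=-4^{-k-1}<0$. So $\widehat K_{wA}$ contains $\eta^k$, and hence $\eta^{k+1}$.
\item If $1\notin A$ and $2\in A$, the mirrored computation gives $\bar\eta^k\in\widehat K_{wA}$. Moreover, $\eta^{k+1}\le\frac12\bar\eta^k+e_5$ in every coordinate except the first. This is immediate for coordinates 2--5. On both sides, coordinate 6 is the same average of coordinates 2, 3 and 4.
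\item If $1,2\notin A$, then $\eta^{k+1}\le e_5$ on $A$.
\end{itemize}

There are finitely many words of length $n$. So there is $\delta>0$ such that $\delta\eta^{n+1}\in\bigcap_{|w|=n}K_w$ for all small $\eps$. Fix $m$ with $\br{\eta^{n+1},y^m}=4^{-n-2}-3\cdot2^{-m}>0$. By \eqref{eq:ym}, for small $\eps$,
\[
 V(y^m)<\br{\delta\eta^{n+1},y^m}\le V_n(y^m).
\]
In particular, $\delta\eta^{n+1}$ is not in the closure of $\mathcal D$. This proves (a).

\paragraph{A positive direction.}
For (b), we modify the network and mark its characteristics by a tilde. Replace each arrival process by its exponential twist with parameter $-1$ (see Appendix C), so that $\tilde a_i(s)=a_i(s-1)-a_i(-1)$. Send all exiting customers to a new node 7, from which they leave. It has no exogenous arrivals, and its exponential service rate is determined by
\[
 \mu_7(1-e^{-1})=-\sum_{i\le6}a_i(-1)\in(0,6\eps].
\]
By convexity, $a_i'(-1)\le a_i'(0)$ and $\sum_ia_i'(-1)\le-\sum_ia_i(-1)<\mu_7$. So the new network is stable. The choice of $\mu_7$ gives
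\begin{equation}\label{eq:shift}
 \tilde H_A\big(\one+(\theta,0)\big)=H_{A\setminus\{7\}}(\theta),\qquad 7\in A,\ \theta\in\R^6 .
\end{equation}
Redefine $\widehat K_w$ by the condition $\one+\delta(\eta,0)\in\tilde K_w$. Suppose inductively that $0\in\widehat K_w$, so that this set is again a convex cone and $\delta$ may be decreased. If $7\in A$, then \eqref{eq:shift} gives $0\in\widehat K_{wA}$, and \eqref{eq:rule} holds with $\dot H_{A\setminus\{7\}}$.

If $7\notin A$, let $\zeta=\tilde\zeta^A(1)\le\one$, which does not depend on $\eps$. The limit of $\tilde H_A$ as $\eps\downarrow0$ is continuous, and its value at $\zeta$ is $\sum_{i\in A}\tilde\psi_i(\zeta)<0$. Hence, for $\eta\in\widehat K_w$, the point $\zeta+\delta(\eta,0)$ belongs to $\tilde K_w\cap\tilde\Omega_A$ if $\delta$ and then $\eps$ are small. It agrees with $\one+\delta(\eta,0)$ on $A$. So $\widehat K_w\subset\widehat K_{wA}$ in this case.

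The previous induction therefore applies. It gives a positive vector $c=\one+\delta(\eta^{n+1},0)$ which lies in $\tilde K_w$ for all $|w|=n$ and all small $\eps$.

On the other hand, extend the chain leading to $y^m$ by letting node 7 accumulate all exit flows. Its end point $\tilde y$ does not depend on $\eps$. Repeat \eqref{eq:cheap} at $\one+\theta\in\tilde\Omega_{\{1,3,7\}}$, using $\tilde a_i(1+\theta_i)\ge a_i(\theta_i)$ and $\tilde\psi_7\ge-\mu_7$. This shows that a step from $x$ to $x'$ costs at most $\br{\one,x'-x}+6\eps+\mu_7$. Thus, for small $\eps$,
\[
 \tilde V(\tilde y)\le|\tilde y|+m(6\eps+\mu_7)<|\tilde y|+\delta\br{\eta^{n+1},y^m}=\br{c,\tilde y}.
\]
Hence $\tau(c)<1$, while the words of length $n$ give a value of at least $1$. This proves (b). \qed

\section{Concluding remarks}

The sets $\Gamma_A$ determine the logarithmic tail asymptotics in every dimension, as anticipated in \cite{M15}. The new feature in higher dimensions is that an optimal path may have to return to the same face many times.

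Several questions remain. We do not know whether $N$ is bounded over all networks with $d=3$, $4$ or $5$ nodes, or whether the feedforward bound $2^d$ has the right order. Our results are logarithmic, and exact asymptotics such as those of \cite{OK} would require other arguments. Finally, the routing structure is essential in Lemmas~\ref{lem:jump} and~\ref{lem:var}, so the proof does not cover QBD processes with arbitrary boundary transitions.

\appendix
\bigskip
\noindent{\bf\Large Appendix}

\section{Proof of Lemma \ref{lem:basic}}

(a) The set $\Gamma$ is closed and convex and contains $0$. If it is unbounded, it contains a ray $\{s\eta;\ s\ge0\}$ with $\eta\ne0$. Each term of $\gamma$ is convex, so it is bounded below by a linear function on this ray. Hence no term can grow superlinearly there. By (2e), $\eta_i\le0$ for $i\in\mathcal E$, and $\eta_j\le\eta_i$ whenever $p_{ij}>0$, where $\eta_0=0$. Every node lies on a route from $\mathcal E$ to the exit, so $\eta=0$, a contradiction.

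The Hessian of $\gamma$ dominates $\sum_i\phi_i''(q_i)\nabla q_i\nabla q_i^{\mathsf T}$, and the $\nabla q_i$ are the columns of $-R(\theta)$. The routing $P(\theta)$ allows the same moves and exits as $P$, so its spectral radius is less than one. Thus $R(\theta)$ is invertible, and the Hessian is positive definite.

(b) We have $H_A(\zeta^A(s))=\gamma(\zeta^A(s))$. This vanishes at $s=0$, where its derivative is
\[
 \br{\nabla\gamma(0),h^A}=\br{\alpha-\mu,(I-P)h^A}<0 .
\]
Choose $b$ small, and then $r$ small.

(c) Let $\eta'$ minimize the sum of the coordinates over the compact set of points of $\Omega_A$ which are at most $\eta$ and agree with $\eta$ on $A$. Suppose that $\psi_i(\eta')<0$ for some $i\notin A$. A small decrease of $\eta_i'$ leaves $\psi_i^+$ equal to zero and does not increase any other term of $H_A$. This contradicts minimality, so $\eta'\in\Gamma_A$.

(d) The assumption gives $\xi^+\le P(\theta)^{\mathsf T}\xi^++\eps\one$. The matrix $R(\theta)^{-1}$ is nonnegative and bounded on $\Gamma$, and the claim follows. \qed

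\section{Proof of the upper bound}

We prove Lemma~\ref{lem:upper}. Constants in this appendix may depend on $\kappa$. Let $Q$ be the generator of $Z(t)$, and let $\{Z_k\}$ be the uniformized chain, with transition matrix $\Pi=I+Q/\Lambda$. As in \cite[Section 4.3]{M15}, let $h_\theta$ be the Kronecker product of the normalized positive right eigenvectors of the matrices $T_i+e^{\theta_i}U_i$ and $S_i+e^{q_i(\theta)}D_i$. Then $f_\theta(x,j)=e^{\br{\theta,x}}h_\theta(j)$ satisfies
\begin{equation}\label{eq:gen}
 Qf_\theta(x,j)=\Big(\sum_ia_i(\theta_i)+\sum_{i:\,x_i>0}\psi_i(\theta)\Big)f_\theta(x,j).
\end{equation}
For $\theta\in\Gamma$, the entries of $h_\theta$ are bounded above and away from zero.

For $A\ne\emptyset$, let $\mathcal S_A$ be the set of states in which all nodes of $A$ are nonempty. For $z=(x,j)\notin\mathcal S_A$ and $z'=(y,j')\in\mathcal S_A$, put
\[
 G_A(z,z')=\sum_{k\ge1}\Prob_z(Z_1,\dots,Z_k\in\mathcal S_A,\ Z_k=z').
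\]
If $H_A(\eta)\le-\delta<0$, then \eqref{eq:gen} gives $\Pi f_\eta\le(1-\delta/\Lambda)f_\eta$ on $\mathcal S_A$, and $\Pi f_\eta\le Cf_\eta$ everywhere. Summing a geometric series,
\[
 G_A(z,z')\le C\delta^{-1}e^{-\br{\eta,y-x}} .
\]
We apply this to
\[
 \eta=\kappa\theta+(1-\kappa)\big(\zeta^A(b)+r\operatorname{sgn}(y-x)\big),
\]
where $\theta\in\Omega_A$ attains $\ell_A(y-x)$ and the sign is taken entrywise. By convexity and Lemma~\ref{lem:basic}(b), $\delta$ can be chosen independently of $A,x,y$. Put $y_*=\sum_{i\notin A}y_i$. Applying \eqref{eq:sub} to the projection of $y$ on $F_A$, we have
\[
 \ell_A(y-x)\ge V(y)-V(x)-Cy_*.
\]
Also, $\br{\zeta^A(b),y-x}\ge b(|y|-|x|-y_*)$. Hence, with $\Phi(x)=\kappa V(x)+(1-\kappa)b|x|$,
\begin{equation}\label{eq:green}
 G_A(z,z')e^{\Phi(y)-\Phi(x)}\le C\exp\big(Cy_*-(1-\kappa)r|y-x|\big).
\end{equation}

Note that $|y-x|\ge\min_{i\in A}y_i$ for $z\notin\mathcal S_A$. By \eqref{eq:green}, we can therefore choose $0=r_0<r_1<\dots<r_d$ successively so that
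\begin{equation}\label{eq:half}
 \sum_{z\notin\mathcal S_A}G_A(z,z')e^{\Phi(y)-\Phi(x)}\le\frac12
\end{equation}
whenever, for some $k<d$, we have $y_i>r_{k+1}$ on $A$ and $y_i\le r_k$ off $A$. If one coordinate of $y$ exceeds $r_d$, the other $d-1$ coordinates miss one of the $d$ intervals $(r_k,r_{k+1}]$. So \eqref{eq:half} holds for some $A\ne\emptyset$ with $z'\in\mathcal S_A$.

Fix a state $o$ with all nodes empty, and let $\sigma$ be the first return time to $o$. The measures
\[
 \pi_n(z)=\pi(o)\sum_{k=0}^n\Prob_o(Z_k=z,\ k<\sigma)
\]
have finite supports and increase to $\pi$. Decomposing at the last visit to $\mathcal S\setminus\mathcal S_A$ gives
\[
 \pi_n(z')\le\sum_{z\notin\mathcal S_A}\pi_n(z)G_A(z,z'),\qquad z'\in\mathcal S_A .
\]
By \eqref{eq:half}, the finite positive maximum of $\pi_ne^\Phi$ cannot be attained at a state with $\max_iy_i>r_d$. It is thus bounded by the maximum of $\pi e^\Phi$ over a fixed finite set. Letting $n\to\infty$ and using $\Phi\ge\kappa V$ completes the proof. \qed

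\section{Proof of the lower bound}

We first give a comparison lemma. It is a variant of well known properties of the reflection map \cite{HR,CM}.

\begin{lemma}\label{lem:reflect}
Let $\theta\in\Gamma$, $x\ge0$ and $t>0$. Suppose that
\begin{equation}\label{eq:lcp}
 u\ge0,\qquad y=x+t\big(\nabla\gamma(\theta)+R(\theta)u\big)\ge0,\qquad u_iy_i=0\ \text{ for all }i.
\end{equation}
On $[0,t]$, let $X(s)=x+s\nabla\gamma(\theta)+R(\theta)Y(s)+E(s)\ge0$, where $|E(s)|\le\eps$, $Y$ is continuous and nondecreasing, $Y(0)=0$, and $\int X_i\,dY_i=0$ for all $i$. Then $|Y(t)-tu|+|X(t)-y|\le C\eps$.
\end{lemma}

\begin{proof}
The line $X^0(s)=x+s(y-x)/t$ is nonnegative, and
\[
 X(s)-X^0(s)=R(\theta)(Y(s)-su)+E(s).
\]
Let $\xi_i=\max_{s\le t}(Y_i(s)-su_i)$. If $\xi_i>0$, then $Y_i$ increases in every left neighborhood of the first maximizing time. So this time is a limit of zeros of $X_i$. At those zeros, $(R(\theta)(Y(s)-su))_i\le\eps$. By continuity, $\xi_i-\sum_jp_{ji}(\theta)\xi_j\le\eps$, and Lemma~\ref{lem:basic}(d) gives $Y(t)-tu\le C\eps\one$.

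Next, let $\xi'=tu-Y(t)$. If $\xi_i'>0$, then $u_i>0$, so $y_i=0\le X_i(t)$ and $(R(\theta)\xi')_i\le\eps$. Hence also $\xi'\le C\eps\one$. The bound for $X(t)-y$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Any state $(x',j')$ can be reached from $(x,j)$ in at most $C(1+|x-x'|)$ transitions. Indeed, by (2a), a bounded number of transitions adds a customer to a given node, or removes one from it, with no net change elsewhere. First reach the queue lengths $x'+\one$. Then set the arrival phases, which may bring a bounded number of further customers. Remove all surplus customers; in doing so, each node completes at least one service. At its last completion, choose an initial phase from which the required service phase is accessible, namely that phase itself if $x_i'=0$. Finally move the service phases of the nonempty nodes. The nonzero transition rates take finitely many values, so the balance equations give
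\begin{equation}\label{eq:harnack}
 |\log\pi(x,j)-\log\pi(x',j')|\le C(1+|x-x'|).
\end{equation}

Let $\overline V(y)=\limsup_{n}\big(-\frac1n\log\Prob(L=\lfloor ny\rfloor)\big)$. By \eqref{eq:harnack} and the compactness of the simplex, it suffices to prove $\overline V\le V$. Since $\overline V(0)=0$, this follows along a reduced chain once we show that
\begin{equation}\label{eq:onestep}
 \overline V(y)\le\overline V(x)+\br{\theta,y-x}
\end{equation}
for $x,y,\theta,t,\rho$ as in Lemma~\ref{lem:step}. Define $u$ by \eqref{eq:grad}. Then \eqref{eq:lcp} holds, and $u_i\psi_i(\theta)=0$ for all $i$.

We use the standard exponential change of measure, as in \cite{M17}. Start the network with $L(0)=\lfloor nx\rfloor$, and let $I_i(s)$ be the idle time of node $i$ up to time $s$. By \eqref{eq:gen} and $\gamma(\theta)=0$,
\[
 M(s)=\frac{f_\theta(Z(s))}{f_\theta(Z(0))}\exp\Big(\sum_i\psi_i(\theta)I_i(s)\Big)
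\]
is the likelihood ratio of the law $\Prob^\theta$ of the chain with the bounded rates $Q(z,z')f_\theta(z')/f_\theta(z)$, $z\ne z'$. This chain is again a generalized Jackson network. Its arrival process at $i$ is the twist
\[
 \big(\Delta^{-1}(T_i-a_i(\theta_i)I)\Delta,\ e^{\theta_i}\Delta^{-1}U_i\Delta\big),
\]
where $\Delta$ is the diagonal matrix of the corresponding eigenvector. Its service process at $i$ is twisted in the same way with parameter $q_i(\theta)$. So its rates and routing matrix are $\lambda(\theta)$, $\mu(\theta)$ and $P(\theta)$.

Put $X(s)=L(ns)/n$ and $Y_i(s)=\mu_i(\theta)I_i(ns)/n$. By the functional law of large numbers for the arrival, service and routing processes, Lemma~\ref{lem:reflect} applies with an error that tends to zero in $\Prob^\theta$-probability. Hence, in this sense,
\[
 \frac{L(nt)}n\to y,\qquad \frac1n\sum_i\psi_i(\theta)I_i(nt)\to0,\qquad \frac1n\log M(nt)\to\br{\theta,y-x}.
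\]
Thus, for each $\delta>0$ and all large $n$, whatever the initial phases,
\[
 \Prob\big(|L(nt)-ny|\le\delta n\ \big|\ L(0)=\lfloor nx\rfloor\big)\ge\tfrac12e^{-n(\br{\theta,y-x}+\delta)} .
\]
By stationarity, $\Prob(|L-ny|\le\delta n)$ is at least $\Prob(L=\lfloor nx\rfloor)$ times the right side. This ball contains polynomially many states, so \eqref{eq:harnack} gives \eqref{eq:onestep} up to an error $C\delta$. Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\end{document}
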